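\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent\texttt{Step #1: #2.}\ }

\title[Prescribed blowups]{A short construction of Lipschitz functions with prescribed blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
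We give a short proof of the theorem of Marchese and Schioppa on prescribed blowups: for any Radon measure $\mu$, any Borel choice of admissible blowups is attained by a Lipschitz function outside a set of small measure. Up to a $C^1$ correction, our function is a single series of periodic patterns with independent random phases, each composed with a map provided by the Hahn--Banach theorem. The proof uses no covering argument and no approximation scheme for Lipschitz functions.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Alberti \cite{Al} says that every Borel vector field on an open set of finite Lebesgue measure agrees, off a set of small measure, with the gradient of a $C^1$ function. Marchese and Schioppa \cite{MS} extended this to all Radon measures. They also showed that for singular measures one can prescribe non-linear blowups, subject to a constraint expressed by the decomposability bundle of Alberti and Marchese \cite{AM}. Their construction is long, and the purpose of this note is to replace it with a short one.

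We first recall the terminology of \cite{MS}. We write $B(x,r)$ for closed balls in $\R^N$, $B:=B(0,1)$, and $\|\cdot\|_B$ for the supremum norm on $B$. The space $\Lip(B,0)$ consists of the Lipschitz functions $h:B\to\R$ with $h(0)=0$, and carries the norm $\|\cdot\|_B$. Its $1$-Lipschitz elements form the set $\Lip_1(B,0)$.

\begin{defn}[Blowups]
For a map $g$ defined near $x$ and for small $r>0$, put
\[
\T_{x,r}g(y):=\frac{g(x+ry)-g(x)}{r},\qquad y\in B.
\]
A \emph{blowup} of $g$ at $x$ is a uniform limit of $\T_{x,r_j}g$ along some sequence $r_j\searrow0$. The set of these limits is denoted by $\Tan(g,x)$.
\end{defn}

\begin{defn}[Prescribing blowups]
Let $\mu$ be a Radon measure on an open set $\Omega\subset\R^N$. A Borel map $f:\Omega\to\Lip(B,0)$ \emph{prescribes the blowups of a Lipschitz function} with respect to $\mu$
\begin{itemize}
\item[(i)] \emph{weakly}, if some Lipschitz $g:\Omega\to\R$ satisfies $f(x)\in\Tan(g,x)$ at $\mu$-a.e.\ $x$;
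\item[(ii)] \emph{weakly in the Lusin sense}, if for each $\eps>0$ some Lipschitz $g:\Omega\to\R$ satisfies $f(x)\in\Tan(g,x)$ off a set of $\mu$-measure less than $\eps$;
\item[(iii)] \emph{strongly in the Lusin sense}, if for each $\eps>0$ some Lipschitz $g:\Omega\to\R$ satisfies $\Tan(g,x)=\{f(x)\}$ off a set of $\mu$-measure less than $\eps$.
\end{itemize}
\end{defn}

The \emph{decomposability bundle} $V(\mu,\cdot)$ is a Borel field of linear subspaces of $\R^N$. It is the smallest one, up to $\mu$-null sets, with the following property. If $\mu_t$ is the length measure on a $1$-rectifiable set $E_t$ and $\int_0^1\mu_t\,dt\ll\mu$, then $V(\mu,x)$ contains the tangent line to $E_t$ at $\mu_t$-a.e.\ $x$, for a.e.\ $t$. We denote by $P(x)$ and $Q(x)$ the orthogonal projections onto $V(\mu,x)$ and $V(\mu,x)^\perp$. By \cite{AM}, every Lipschitz function is differentiable along the bundle $\mu$-a.e., so only blowups which are linear on $V(\mu,x)$ can be prescribed. The class $C(\mu,x)$ of \emph{admissible blowups} consists of those $h\in\Lip(B,0)$ of the form
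\begin{equation}\label{e:admissible}
h(y)=L(P(x)y)+m(Q(x)y),\qquad\text{$L$ linear, $m$ Lipschitz}.
\end{equation}

The result we reprove is \cite[Theorem 1.4]{MS}.

\begin{thm}[Marchese--Schioppa]\label{main}
Let $\mu$ be a Radon measure on $\R^N$, let $\Omega$ be an open set of finite measure, and let $f:\Omega\to\Lip(B,0)$ be Borel. Then $f$ prescribes the blowups of a Lipschitz function with respect to $\mu$
\begin{itemize}
\item[(I)] strongly in the Lusin sense, if $f(x)$ is linear for $\mu$-a.e.\ $x$;
\item[(II)] weakly in the Lusin sense, if $f(x)\in C(\mu,x)$ for $\mu$-a.e.\ $x$.
\end{itemize}
\end{thm}

On the line our construction needs no exceptional set, and it yields \cite[Theorem 1.5(II)]{MS} in the following form.

\begin{thm}\label{line}
Let $\mu$ be a singular Radon measure on an open set $\Omega\subset\R$. There is a $1$-Lipschitz function $g$ with $\Tan(g,x)=\Lip_1(B,0)$ for $\mu$-a.e.\ $x$. Consequently, a Borel map $f:\Omega\to\Lip(B,0)$ prescribes the blowups of a Lipschitz function weakly if and only if the Lipschitz constants of the functions $f(x)$ are $\mu$-essentially bounded.
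\end{thm}

The difficult part of Theorem \ref{main} is (II), and the only earlier proof of it known to us is the original one. There a given profile is inserted into the members of a covering by suitable rectangles, which takes care of a small fraction of the measure. The result is flattened by an infinite iteration of an approximation theorem from \cite{Sc} and of a quantitative version of (I). This is repeated to exhaust the measure, and the whole procedure is repeated again to improve the accuracy. We replace all of this with the series
\begin{equation}\label{e:series}
\sum_{j\ge1} r_j\,H_j\Bigl(t_j+\frac{\Psi_j(x)}{r_j}\Bigr).
\end{equation}
The $H_j$ run through a dense family of periodic $1$-Lipschitz functions. Near each point $x$ of a large compact set, the map $\Psi_j:\R^N\to\R^N$ looks like $Q(x)$ at scale $r_j$ and is almost constant at much smaller scales. The maps $\Psi_j$ and the scales $r_j$ are chosen first, and the series is Lipschitz for every choice of the phases $t_j$. We may therefore take the phases to be independent and uniformly distributed. Then almost every point of the compact set sees every pattern, by the Borel--Cantelli lemma. The terms at the other scales only add a linear function to the blowup, and we remove it at the end by one application of (I).

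\begin{remark}\label{r:credits}
\begin{itemize}
\item[(i)] The use of (I) for the linear part of the blowup comes from \cite{MS}, and so does the idea of averaging over translations to handle an arbitrary measure. Our proof of (I) is a variant of the arguments in \cite{Al,MS}, with a sawtooth function in place of a covering by boxes and a binary expansion in place of successive corrections. The $L^p$ bounds of \cite[Theorem 2.1]{MS} are neither needed nor reproved here. For a different proof in the case of Lebesgue measure see \cite{Li}.
\item[(ii)] The functions in Lemma \ref{l:transverse} play the role of the width functions of \cite{ACP,AM}. We prove the lemma in full, but it is not new. It is a form of the dual description of the normal bundle in the theory of Bouchitt\'e, Champion and Jimenez \cite{BCJ}. Arroyo-Rabasa, Aussedat and Bouchitt\'e \cite{AAB} recently used that description to construct non-differentiable functions. A Lusin-type version of the lemma, with exact equality of the gradients, is due to De Masi and Marchese \cite{DM}.
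\item[(iii)] Adding and subtracting such functions on shrinking neighbourhoods is the classical way to produce non-differentiability, going back to Zahorski \cite{Za}. What we add is the composition with randomly shifted periodic patterns in \eqref{e:series}, which turns this device into a source of all admissible blowups.
\end{itemize}
\end{remark}

\subsection*{On the structure of the paper}
Sections \ref{s:I} and \ref{s:II} contain the whole proof of Theorem \ref{main}. The last two sections are complements. Section \ref{s:opt} shows that the exceptional set in (II) is needed even when the linear part vanishes, and Section \ref{s:line} proves Theorem \ref{line}.

\section{Proof of Theorem \ref{main}(I)}\label{s:I}

We may assume $\mu(\Omega)>0$. Restrict $\mu$ to $\Omega$, normalize it, and extend $f$ by zero. This does not change the bundle at $\mu$-a.e.\ point of $\Omega$, see \cite[Proposition 2.9(i)]{AM}. Hence, in this section and the next, \emph{$\Omega=\R^N$ and $\mu$ is a probability measure}.

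The only blowup of a $C^1$ function at a point is its differential. So (I) follows from the next statement, applied to the field with components $F_i(x):=f(x)(e_i)$.

\begin{thm}\label{t:lusin}
For every Borel map $F:\R^N\to\R^N$ and every $\eps>0$ there is a Lipschitz function $g\in C^1(\R^N)$ with $\mu(\{Dg\ne F\})<\eps$.
\end{thm}

\begin{lem}[One vector on one set]\label{l:saw}
Let $E\subset\R^N$ be Borel, $v\in\R^N\setminus\{0\}$ and $0<\delta<1$. There is $u\in C^1_c(\R^N)$ such that
\[
\|u\|_\infty+\|Du\|_\infty\le 3|v|/\delta
\qquad\text{and}\qquad
\mu(\{Du\ne v\one_E\})\le2\delta .
\]
\end{lem}

\begin{proof}
Take a compact set $K$ and an open set $U$ with $K\subset E\subset U$ and $\mu(U\setminus K)\le\delta$. Take $\chi\in C^1_c(U)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Let $\phi\in C^1(\R)$ be $1$-periodic, with $\phi'=1$ on $[\delta,1]$ and $|\phi'|\le2/\delta$. For $r>0$ and $t\in[0,1]$ put
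\[
u(x):=r\chi(x)\,\phi(t+v\cdot x/r).
\]
Then
\[
Du(x)=\chi(x)\,\phi'(t+v\cdot x/r)\,v+r\,\phi(t+v\cdot x/r)\,D\chi(x).
\]
Fix $r$ so small that the first estimate holds for all $t$. We have $Du=0$ outside $U$. For $x\in K$ we have $Du(x)=v$ unless $t+v\cdot x/r\in(0,\delta)+\Z$. For each $x$ this happens for a set of $t$ of length $\delta$. By Fubini's theorem, there is a $t$ for which it happens on a set of $x$ of measure at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lusin}]
Assume $\eps<1$. Choose $M$ with $\mu(\{|F|\ge M\})<\eps/2$, and redefine $F$ to be $0$ on this set. Expanding in base $2$ the positive and negative parts of the components of $F/M$, we obtain
\[
F=\sum_k v_k\one_{E_k},
\]
where the sets $E_k$ are Borel and $(v_k)$ enumerates the vectors $\pm2^{-n}Me_i$, with $n\ge1$ and $1\le i\le N$. Since $\sum_k|v_k|^{1/2}<\infty$, there is $c>0$ such that the numbers $\delta_k:=c|v_k|^{1/2}$ have sum $\eps/4$. Let $u_k$ be given by Lemma \ref{l:saw} for $E_k$, $v_k$, $\delta_k$. Its $C^1$ norm is at most $3|v_k|^{1/2}/c$, so $g:=\sum_ku_k$ converges in the $C^1$ norm. Moreover $Dg=\sum_kv_k\one_{E_k}$ off a set of measure at most $2\sum_k\delta_k=\eps/2$.
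\end{proof}

\section{Proof of Theorem \ref{main}(II)}\label{s:II}

\subsection{Preliminary results}
The bundle enters the construction only through the following fact, which is the case $k=1$ of \cite[Theorem 5.10]{AM}.
\begin{itemize}
\item[$(*)$] \emph{Let $S$ be a finite $\R^N$-valued measure on $\R^N$ whose distributional divergence is a finite measure. Then the Radon--Nikodym density of $S$ with respect to $\mu$ belongs to $V(\mu,x)$ at $\mu$-a.e.\ $x$.}
\end{itemize}
It comes from the definition of the bundle and from Smirnov's theorem \cite{Sm}, by which $S$ is a superposition of curves without cancellation.

\begin{lem}[Transverse gradients]\label{l:transverse}
Let $\xi$ be a Borel vector field with $|\xi(x)|\le1$ and $\xi(x)\perp V(\mu,x)$ for all $x$. There are functions $u_n\in C^1_c(\R^N)$ with $\|Du_n\|_\infty\le1$ such that $u_n\to0$ uniformly and $Du_n\to\xi$ in $L^1(\mu)$.
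\end{lem}

\begin{proof}
Suppose not. Then, in the space $C_0(\R^N)\times L^1(\mu;\R^N)$, the point $(0,\xi)$ lies outside the closure of the convex set
\[
\{(u,Du):u\in C^1_c(\R^N),\ \|Du\|_\infty\le1\}.
\]
By the Hahn--Banach theorem and homogeneity, there are a finite signed measure $\sigma$, a field $b\in L^\infty(\mu;\R^N)$ and a number $c<\int b\cdot\xi\,d\mu$ such that
\[
\Lambda(u):=\int u\,d\sigma+\int b\cdot Du\,d\mu\le c\,\|Du\|_\infty
\qquad\text{for all }u\in C^1_c(\R^N).
\]
Extend the functional $Du\mapsto\Lambda(u)$ to $C_0(\R^N;\R^N)$ without increasing its norm. The Riesz theorem gives a vector measure $S$ with $|S|(\R^N)\le c$ and $\Lambda(u)=\int Du\cdot dS$. This identity says that $\operatorname{div}(S-b\mu)=-\sigma$. Let $\tau$ be the density of $S$ with respect to $\mu$. By $(*)$ we have $\tau-b\in V(\mu,\cdot)$ $\mu$-a.e., and therefore
\[
\int b\cdot\xi\,d\mu=\int\tau\cdot\xi\,d\mu\le|S|(\R^N)\le c,
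\]
a contradiction.
\end{proof}

From now on matrices carry the operator norm.

\begin{cor}[Small maps with differential close to $Q$]\label{c:maps}
For every $\eps>0$ there is a compact set $K$ with $\mu(\R^N\setminus K)<\eps$ and the following property. For every open set $U\supset K$ and every $\eta>0$ there is $\Phi\in C^1_c(U;\R^N)$ such that
\[
\|\Phi\|_\infty\le\eta,\qquad
\|D\Phi\|_\infty\le2\sqrt N,\qquad
|D\Phi-Q|<\eta\ \text{ on }K.
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{l:transverse} to each row $Qe_i$ of the symmetric matrix $Q$. This gives $C^1$ maps $\Theta_n:\R^N\to\R^N$ with $\|D\Theta_n\|_\infty\le\sqrt N$ such that $\Theta_n\to0$ uniformly and, along a subsequence, $D\Theta_n\to Q$ $\mu$-a.e. By Egorov's theorem the latter convergence is uniform on a compact set $K$ with $\mu(\R^N\setminus K)<\eps$. Given $U$ and $\eta$, fix $\chi\in C^1_c(U)$ with $0\le\chi\le1$ and $\chi=1$ near $K$, and take $\Phi:=\chi\Theta_n$ with $n$ large.
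\end{proof}

Next we fix the patterns. Let $\Tor:=\R^N/4\Z^N$ be the flat torus, and let $|z|_\Tor$ be the distance of $z\in\Tor$ from $0$. We identify functions on $\Tor$ with periodic functions on $\R^N$. The ball $B$ embeds isometrically in $\Tor$, so each element of $\Lip_1(B,0)$ has a $1$-Lipschitz extension to $\Tor$. Mollifying and subtracting constants, we obtain by separability a countable family $\mathscr D$ of $1$-Lipschitz functions $H\in C^1(\Tor)$ with $H(0)=0$, whose restrictions to $B$ are dense in $\Lip_1(B,0)$. Let $(H_j)_{j\ge1}$ be a sequence in $\mathscr D$ in which every element of $\mathscr D$ occurs infinitely often. Note that $\|H_j\|_\infty\le2\sqrt N$.

\begin{lem}[Choice of the phases]\label{l:phases}
Let $\Psi_j:\R^N\to\R^N$ be continuous maps and let $r_j\searrow0$. There are $t_j\in\Tor$ such that the functions
\[
w_j:=r_j\,H_j(t_j+\Psi_j/r_j)
\]
have the following property at $\mu$-a.e.\ $x$. If $\T_{x,r_j}\Psi_j$ converges uniformly on $B$ to an orthogonal projection $\pi$, then for every $h\in\Lip_1(B,0)$ a subsequence of $(\T_{x,r_j}w_j)_j$ converges uniformly to $h\circ\pi$.
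\end{lem}

\begin{proof}
Let the $t_j$ be independent and uniformly distributed on $\Tor$. For fixed $x$, so are the points $z_j(x):=t_j+\Psi_j(x)/r_j\in\Tor$. By the second Borel--Cantelli lemma, almost surely
\begin{equation}\label{e:return}
\liminf_{j\to\infty,\ H_j=H}|z_j(x)|_\Tor=0
\qquad\text{for every }H\in\mathscr D.
\end{equation}
This is a Borel condition on $(x,(t_j)_j)\in\R^N\times\Tor^{\N}$. By Fubini's theorem we can fix $(t_j)$ so that it holds for $\mu$-a.e.\ $x$. Now
\[
\T_{x,r_j}w_j(y)=H_j\bigl(z_j(x)+\T_{x,r_j}\Psi_j(y)\bigr)-H_j(z_j(x)).
\]
Since $H_j$ is $1$-Lipschitz and vanishes at $0$,
\[
\|\T_{x,r_j}w_j-H_j\circ\pi\|_B\le2|z_j(x)|_\Tor+\|\T_{x,r_j}\Psi_j-\pi\|_B .
\]
If \eqref{e:return} holds and the last term tends to $0$, then $H\circ\pi$ is a subsequential limit of $(\T_{x,r_j}w_j)_j$ for every $H\in\mathscr D$. The set of subsequential limits is closed and $\pi(B)\subset B$, so the claim follows by density.
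\end{proof}

\subsection{The construction}

\begin{prop}[All transverse blowups, up to a linear term]\label{p:main}
For every $\eps>0$ there are a compact set $K$ with $\mu(\R^N\setminus K)<\eps$, a Lipschitz function $w:\R^N\to\R$ and a Borel map $a:\R^N\to\R^N$ such that, for $\mu$-a.e.\ $x\in K$, the set $\Tan(w,x)$ contains all the functions
\[
y\mapsto a(x)\cdot y+h(Q(x)y),\qquad h\in\Lip_1(B,0).
\]
\end{prop}

\begin{proof}
Let $K$ be the set given by Corollary \ref{c:maps}.

\step{1}{Maps and scales}
Put $U_1:=\R^N$ and $r_0:=1$. Suppose that an open set $U_j\supset K$ and a number $r_{j-1}\in(0,1]$ are given. Let $\Phi_j$ be the map of Corollary \ref{c:maps} for $U=U_j$ and $\eta=2^{-j-1}$. Since $K$ is compact and $D\Phi_j$ is uniformly continuous, there is $0<r_j\le2^{-j}r_{j-1}$ such that
\begin{equation}\label{e:scale}
B(x,r_j)\subset U_j
\quad\text{and}\quad
\|\T_{x,r_j}\Phi_j-Q(x)\|_B\le2^{-j}
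\qquad\text{for all }x\in K.
\end{equation}
Let $\tilde\Phi_j$ be the map of Corollary \ref{c:maps} for $U=U_j$ and $\eta=2^{-j-1}r_j$, and set
\[
\Psi_j:=\Phi_j-\tilde\Phi_j,\qquad
U_{j+1}:=\{x\in U_j:|D\Psi_j(x)|<2^{-j}\}.
\]
On $K$ both $D\Phi_j$ and $D\tilde\Phi_j$ differ from $Q$ by less than $2^{-j-1}$. Thus the open set $U_{j+1}$ contains $K$, and the induction continues. Since $\|\T_{x,r_j}\tilde\Phi_j\|_B\le2^{-j}$, we have
\begin{equation}\label{e:psi}
\|\T_{x,r_j}\Psi_j-Q(x)\|_B\le2^{1-j}\qquad\text{for all }x\in K.
\end{equation}
Let $w_j\in C^1(\R^N)$ be the functions which Lemma \ref{l:phases} associates with these maps and scales, and define
\[
w:=\sum_{j\ge1}w_j,\qquad a:=\sum_{j\ge1}Dw_j .
\]

\step{2}{Lipschitz estimate}
The first series converges uniformly, because $\|w_j\|_\infty\le2\sqrt N\,r_j$. As $\Psi_j$ is supported in $U_j$, we have on all of $\R^N$
\begin{equation}\label{e:grad}
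|Dw_j|\le|D\Psi_j|\le2^{-j}+4\sqrt N\,\one_{U_j\setminus U_{j+1}} .
\end{equation}
The sets $U_j\setminus U_{j+1}$ are disjoint, so $\sum_j|Dw_j|\le1+4\sqrt N$. Hence $a$ is well defined and Borel, and $w$ is $(1+4\sqrt N)$-Lipschitz.

\step{3}{Blowups}
Fix $x\in K$. We claim that
\begin{equation}\label{e:dom}
\|\T_{x,r_j}w_i\|_B\le4\sqrt N\,2^{-i}\qquad\text{whenever }i\ne j.
\end{equation}
If $i<j$, then $B(x,r_j)\subset U_j\subset U_{i+1}$ by \eqref{e:scale}, so $|Dw_i|\le2^{-i}$ on this ball by \eqref{e:grad}. If $i>j$, then the left-hand side is at most $2\|w_i\|_\infty/r_j\le4\sqrt N\,r_i/r_j$, and $r_i\le2^{-i}r_j$. This proves \eqref{e:dom}.

For fixed $i$, the functions $\T_{x,r_j}w_i$ converge uniformly to $y\mapsto Dw_i(x)\cdot y$ as $j\to\infty$. By \eqref{e:dom} and dominated convergence for series,
\[
\T_{x,r_j}w(y)-\T_{x,r_j}w_j(y)=\sum_{i\ne j}\T_{x,r_j}w_i(y)\longrightarrow a(x)\cdot y
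\]
uniformly for $y\in B$. On the other hand, by \eqref{e:psi} and Lemma \ref{l:phases}, for $\mu$-a.e.\ $x\in K$ every $h\circ Q(x)$ with $h\in\Lip_1(B,0)$ is a subsequential limit of $(\T_{x,r_j}w_j)_j$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}(II)}
Fix $\eps>0$, and let $\ell$ be the Borel vector field with components $\ell_i(x):=f(x)(P(x)e_i)$. In \eqref{e:admissible} we necessarily have $m(0)=0$. Hence, for $\mu$-a.e.\ $x$,
\begin{equation}\label{e:split}
f(x)(y)=\ell(x)\cdot y+f(x)(Q(x)y)\qquad\text{for all }y\in B.
\end{equation}
The Lipschitz constant is lower semicontinuous, hence Borel, on $\Lip(B,0)$. So there is $M>0$ such that $f(x)/M\in\Lip_1(B,0)$ off a set of measure less than $\eps/3$. Let $K$, $w$, $a$ be given by Proposition \ref{p:main} with $\eps/3$ in place of $\eps$. By Theorem \ref{t:lusin} there is a Lipschitz function $g_0\in C^1(\R^N)$ with $Dg_0=\ell-Ma$ off a set of measure less than $\eps/3$. Put
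\[
g:=g_0+Mw.
\]
For all $x$ outside a set of measure less than $\eps$, the choice $h=f(x)/M$ in Proposition \ref{p:main} shows that $\Tan(g,x)$ contains the function
\[
y\mapsto(\ell(x)-Ma(x))\cdot y+Ma(x)\cdot y+f(x)(Q(x)y).
\]
By \eqref{e:split}, this function is $f(x)$. \qed

\begin{remark}
The function $g$ depends on $f$ only through $\ell$ and $M$. Off the exceptional set it attains at once all admissible blowups with linear part $\ell(x)$ and $M$-Lipschitz transverse part. A strengthening of this kind is outlined in \cite[Remark 3.11]{MS}.
\end{remark}

\section{Optimality of the Lusin formulation}\label{s:opt}

One cannot drop the exceptional set in (II), even if the linear part of $f$ vanishes and its Lipschitz constants are bounded. Let $\Omega:=(0,1)^2$, and let $(S_n)$ enumerate the segments $\{q\}\times(0,1)$ and $(0,1)\times\{q\}$ with $q\in(0,1)$ rational. Put $\mu:=\sum_n2^{-n}\mu_n$, where $\mu_n$ is the length measure on $S_n$. By \cite[Proposition 2.9]{AM}, $V(\mu,x)$ is the line parallel to $S_n$ for $\mu_n$-a.e.\ $x$.

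Take $f(x)(y):=|Q(x)y|$, and suppose that a Lipschitz function $g$ satisfies $f(x)\in\Tan(g,x)$ at $\mu$-a.e.\ $x$. The derivative of $g$ along $S_n$ exists $\mu_n$-a.e., and it must be zero because $f(x)$ vanishes on $V(\mu,x)$. So $g$ is constant on each $S_n$. The union of these segments is dense, and each horizontal one meets each vertical one. Hence $g$ is constant, which is impossible since $f(x)\ne0$ for $\mu$-a.e.\ $x$.

\section{Proof of Theorem \ref{line}}\label{s:line}

Only the null sets of $\mu$ matter, so we may assume that $\mu$ is a probability measure on $\R$, concentrated on a Lebesgue null set $E$. Put $U_1:=\R$ and $r_0:=1$. Given an open set $U_j\supset E$ and $r_{j-1}$, choose $0<r_j\le2^{-j}r_{j-1}$ such that
\[
\mu(\{x:B(x,r_j)\not\subset U_j\})\le2^{-j}.
\]
Then choose an open set $U_{j+1}$ of length at most $2^{-j}r_j$ with $E\subset U_{j+1}\subset U_j$. Define
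\[
\Psi_j(x):=\int_0^x\one_{U_j\setminus U_{j+1}}(s)\,ds,
\]
let $w_j$ be given by Lemma \ref{l:phases}, and set $g:=\sum_jw_j$. The series converges uniformly. Since $|w_j(x)-w_j(x')|\le|\Psi_j(x)-\Psi_j(x')|$ and the sets $U_j\setminus U_{j+1}$ are disjoint, $g$ is $1$-Lipschitz.

By the first Borel--Cantelli lemma, $\mu$-a.e.\ $x$ satisfies $B(x,r_j)\subset U_j$ for all large $j$. For such $j$, the functions $w_i$ with $i<j$ are constant on $B(x,r_j)$, while $\|\T_{x,r_j}w_i\|_B\le4r_i/r_j\le2^{2-i}$ for $i>j$. Therefore $\|\T_{x,r_j}g-\T_{x,r_j}w_j\|_B\to0$. Moreover $\|\T_{x,r_j}\Psi_j-\mathrm{id}\|_B\le2^{-j}$ for the same $j$. Lemma \ref{l:phases} with $\pi=\mathrm{id}$ now gives $\Tan(g,x)=\Lip_1(B,0)$ for $\mu$-a.e.\ $x$.

Finally, if $f(x)$ is $M$-Lipschitz for $\mu$-a.e.\ $x$, then $f(x)\in\Tan(Mg,x)$ for $\mu$-a.e.\ $x$. Conversely, every blowup of an $M$-Lipschitz function is $M$-Lipschitz. \qed

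\end{document}
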